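\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Vol}{{\rm Vol}_{\ZZ}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\I}{\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Monodromy at infinity of $A$-hypergeometric
functions and rescaled derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Takeuchi's formula \cite{T} for the
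characteristic polynomial of the monodromy at infinity of
$A$-hypergeometric functions. Finitely many partial derivatives of a
solution, multiplied by suitable constants, satisfy along a large circle
a system of ordinary differential equations which becomes constant and
diagonal in the limit. The argument applies directly to every
non-resonant parameter and needs neither integral representations nor
$\Gamma$-series.
\end{abstract}

\section{Introduction}\label{sec:1}

The $A$-hypergeometric systems of Gelfand-Kapranov-Zelevinsky
\cite{G-K-Z-1} are built from a configuration $A$ of lattice points and a
complex parameter $\gamma$. Takeuchi \cite{T} expressed in terms of these
data the eigenvalues of the monodromy along a large circle in a line
parallel to a coordinate axis. His proof combines the integral
representation theorem of \cite{G-K-Z-2} with a toric compactification,
nearby cycle sheaves and the Bernstein-Khovanskii-Kushnirenko theorem.
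Ando-Esterov-Takeuchi \cite{A-E-T} extended the formula to confluent
systems by means of rapid decay homology. The simplest earlier proof that
we know, which also covers confluent systems, is due to
Fern\'andez-Fern\'andez \cite[Theorem 4.2 and Remark 4.5]{F}. For very
generic $\gamma$ she uses a basis of $\Gamma$-series whose common domain
of convergence contains a large circle. The other non-resonant parameters
are then reached through the holomorphic dependence of the monodromy on
$\gamma$ \cite[Corollary 3.3]{A-E-T}, which rests on the
Cohen-Macaulayness of normal semigroup rings and on the constructions of
\cite{A}. In this paper we obtain Takeuchi's formula from a single
estimate on the differential equations themselves, with $\gamma$ fixed
throughout.

Let us state the formula. Let $n\geq 2$, let
$A=\{a(1),\ldots,a(m)\}\subset\ZZ^{n-1}$ be a set which affinely generates
$\ZZ^{n-1}$, and let $Q\subset\RR^{n-1}$ be its convex hull. The vectors
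$a_j=(a(j),1)$ generate the group $\ZZ^n$ and span a convex cone
$K\subset\RR^n$. We put $\NN=\ZZ_{\geq0}$ and
$\partial_j=\partial/\partial z_j$. For $\gamma\in\CC^n$, the
$A$-hypergeometric system $\M_{A,\gamma}$ on $\CC^m_z$ consists of the
equations
\begin{gather}
\sum_{j=1}^m (z_j\partial_jf)\,a_j=f\,\gamma, \label{eq:euler}\\
\partial^{\mu}f=\partial^{\nu}f \qquad
\Bigl(\mu,\nu\in\NN^m,\ \sum_j\mu_ja_j=\sum_j\nu_ja_j\Bigr),
\label{eq:box}
\end{gather}
where \eqref{eq:euler} is an equality of vectors with $n$ components. The
parameter $\gamma$ is called non-resonant \cite[Section 2.9]{G-K-Z-2} if
$\gamma\notin\ZZ^n+\CC\Gamma$ for every facet $\Gamma$ of $K$, where
$\CC\Gamma$ is the complex linear span of $\Gamma$.

Outside an algebraic hypersurface the holomorphic solutions form a local
system $\Sol(\M_{A,\gamma})$. Fix an index $j_0$, give generic constant
values to the $z_j$ with $j\neq j_0$, and let $s=z_{j_0}$ run
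anti-clockwise around a large circle (see Definition \ref{def:large}). We
write $\lambda_{j_0}^{\infty}(t)$ for the characteristic polynomial of the
resulting monodromy of $\Sol(\M_{A,\gamma})$.

Let $\Delta_1,\ldots,\Delta_k$ be the facets of $Q$ which do not contain
$a(j_0)$. Let $u^r\in\ZZ^{n-1}$ be the primitive inner conormal vector of
$\Delta_r$ and $h_r\in\ZZ$ its value on $\Delta_r$. With
$\alpha=\gamma_n$ and $\beta=(-\gamma_1-1,\ldots,-\gamma_{n-1}-1)$, put
\begin{equation}
d_r=\langle u^r,a(j_0)\rangle-h_r>0,\qquad
\delta_r=\alpha h_r+\langle\beta,u^r\rangle .
\end{equation}
We denote by $\Vol$ the normalized volume of a lattice polytope in its
affine span.

\begin{theorem}[Takeuchi \cite{T}]\label{th:main}
If $\gamma\in\CC^n$ is non-resonant, then
\begin{equation}
\lambda_{j_0}^{\infty}(t)=\prod_{r=1}^k
\left\{t^{d_r}-\exp(-2\pi\I\,\delta_r)\right\}^{\Vol(\Delta_r)}.
\end{equation}
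\end{theorem}

Our proof goes as follows. The derivatives of a solution are indexed by
lattice points of $K$, and \eqref{eq:euler} is a recurrence relation among
them. We triangulate $K$ and translate the triangulation so that no
lattice point lies on a wall. On a circle with $|z_j|=R^{\omega_j}$ we
multiply each derivative by a suitable power of $R$. As $R\to\infty$, the
recurrence at a lattice point then retains only the terms belonging to the
one simplicial cone which contains that point. This forces the monodromy
matrix to converge to an explicit diagonal matrix, while its
characteristic polynomial does not change.

Several ingredients are borrowed. The recurrence underlies the work of
Adolphson \cite{A} and Borisov-Horja \cite{B-H}. Our use of non-resonance
is Dwork's argument, as presented by Beukers \cite[Section 2]{Be}.
Generically shifted parallelepipeds, together with a rescaling that
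degenerates $K$ to a triangulation, were used by Borisov \cite{Bo} to
construct regular sequences in semigroup rings; see also the irrational
decompositions of Beck-Sottile \cite{B-S}. The triangulation and the final
count of roots of unity are as in \cite{F}. What is new, as far as we
know, is that such a rescaling makes the differential equation
asymptotically diagonal, even when the monodromy has Jordan blocks
(Proposition \ref{prp:key}). This replaces both the $\Gamma$-series and
the passage from generic to special parameters.

\section{Preliminary definitions and lemmas}\label{sec:2}

From now on $\gamma$ is non-resonant. The only result on hypergeometric
systems that we quote is the following basic one, which is also the
starting point of \cite{T}, \cite{A-E-T} and \cite{F}. Even its statement
on the rank can be dispensed with (Remark \ref{rem:rank}).

\begin{theorem}[{\cite{G-K-Z-1}, \cite[Lemma 3.3 and Corollary 5.20]{A}}]
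\label{th:rank}
There is a non-zero polynomial $E(z)$ such that $\M_{A,\gamma}$ is an
integrable connection on $\Omega=\{E\neq0\}$. The local system of its
holomorphic solutions on $\Omega$ has rank $\Vol(Q)$.
\end{theorem}

Write $z=(c,s)$ with $c=(z_j)_{j\neq j_0}$, and let $E_0(c)$ be the
leading coefficient of $E$ as a polynomial in $s$.

\begin{definition}\label{def:large}
The circle $\{c\}\times\{|s|=s_0\}$ is called large if $E_0(c)\neq0$ and
$E(c,s)\neq0$ for all $|s|\geq s_0$.
\end{definition}

The set $\{E_0\neq0\}$ is path-connected, and along a path in it the roots
of $E(c,\cdot)$ stay bounded. So all large circles are freely homotopic in
$\Omega$, and any of them may be used to compute
$\lambda_{j_0}^{\infty}(t)$.

Let $S=\sum_j\NN a_j$. For a solution $f$ and $v=\sum_j\mu_ja_j\in S$ with
$\mu\in\NN^m$, put $f_v=\partial^{\mu}f$. By \eqref{eq:box} this does not
depend on the choice of $\mu$, and $\partial_jf_v=f_{v+a_j}$. Applying
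$\partial^{\mu}$ to \eqref{eq:euler} gives the recurrence
\begin{equation}\label{eq:rec}
\sum_{j=1}^m \ell(a_j)\,z_jf_{v+a_j}=\ell(\gamma-v)\,f_v
\end{equation}
for every $v\in S$ and every linear form $\ell$ on $\CC^n$.

A facet form is a linear form $\ell$ which vanishes on a facet of $K$, is
non-negative on $K$ and satisfies $\ell(\ZZ^n)=\ZZ$. Non-resonance means
exactly that $\ell(\gamma)\notin\ZZ$ for all facet forms $\ell$.

\begin{lemma}\label{lem:deep}
Let $f\neq0$ be the germ of a solution at a point $z$, and let
$\eta\in\RR^n$. Then $f_v(z)\neq0$ for some $v\in S\cap(\eta+K)$.
\end{lemma}

\begin{proof}
Some Taylor coefficient of $f$ is non-zero, so $f_v(z)\neq0$ for some
$v\in S$. Let $\ell$ be a facet form. Since $\ell(\gamma-v)\neq0$,
\eqref{eq:rec} provides $j$ with $\ell(a_j)\geq1$ and
$f_{v+a_j}(z)\neq0$. Replacing $v$ by $v+a_j$ raises $\ell(v)$ by at least
$1$ and lowers no facet form. After finitely many such steps we have
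$\ell(v)\geq\ell(\eta)$ for all facet forms, that is, $v\in\eta+K$.
\end{proof}

Next we recall regular triangulations (see \cite[Chapter 7]{G-K-Z}). Call
$\sigma\subset\{1,\ldots,m\}$ a simplex if $(a_j)_{j\in\sigma}$ is a basis
of $\RR^n$. We denote by $(\ell_{\sigma,j})_{j\in\sigma}$ the dual basis,
and by $K_\sigma$ and $\ZZ\sigma$ the cone and the lattice generated by
$(a_j)_{j\in\sigma}$. Let $\omega_1,\ldots,\omega_m\in\RR$ be linearly
independent over $\QQ$, and put
$\omega_\sigma=\sum_{j\in\sigma}\omega_j\ell_{\sigma,j}$. Then
$\omega_\sigma(a_i)=\omega_i$ if and only if $i\in\sigma$. Set
\begin{equation}
T=\{\text{simplices }\sigma \ | \
\omega_\sigma(a_i)>\omega_i\text{ for all }i\notin\sigma\}.
\end{equation}
We identify $\sigma$ with the convex hull of $\{a(j)\}_{j\in\sigma}$. The
elements of $T$ are the projections of the maximal upper faces of the
convex hull of the points $(a(j),\omega_j)$, so they are the maximal
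simplices of a triangulation of $Q$. In particular the cones $K_\sigma$
($\sigma\in T$) cover $K$ and have disjoint interiors.

We now translate these cones. If $P$ is the finite set of lattice points
in $\sum_j[0,1]a_j$, then $K\cap\ZZ^n=P+S$. Since the $a_j$ generate
$\ZZ^n$, a large integer multiple $w$ of $\sum_ja_j$ satisfies
$w+P\subset S$, and hence $\ZZ^n\cap(w+K)\subset S$. Fix $\eta\in w+K$
such that all the numbers $\ell_{\sigma,j}(\eta)$ are irrational. For
$\sigma\in T$ put
\begin{equation}
\begin{aligned}
V_\sigma&=\ZZ^n\cap(\eta+\Int K_\sigma),\\
B_\sigma&=\{b\in\ZZ^n \ | \ 0<\ell_{\sigma,j}(b-\eta)<1
\text{ for all }j\in\sigma\}.
\end{aligned}
\end{equation}
For $v\in\ZZ^n$ no $\ell_{\sigma,j}(v-\eta)$ is an integer. Therefore
$B_\sigma$ is a set of representatives of $\ZZ^n/\ZZ\sigma$, and
\begin{equation}\label{eq:dec}
V:=\ZZ^n\cap(\eta+K)=\bigsqcup_{\sigma\in T}V_\sigma\subset S,\qquad
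V_\sigma=\bigsqcup_{b\in B_\sigma}
\Bigl(b+\sum_{j\in\sigma}\NN a_j\Bigr).
\end{equation}
The set $B=\bigsqcup_{\sigma}B_\sigma$ has
$\sum_\sigma\Vol(\sigma)=\Vol(Q)$ elements. Note also that
$V+a_i\subset V$ for all $i$. The exponents of our rescaling will be
\begin{equation}
\psi(v)=\min_{\tau\in T}\omega_\tau(v-\eta)\qquad(v\in V).
\end{equation}

\begin{lemma}\label{lem:gap}
There is $\kappa>0$ such that for all $\sigma\in T$ and $v\in V_\sigma$ we
have
\begin{equation}
\begin{aligned}
\psi(v+a_i)&=\psi(v)+\omega_i &&(i\in\sigma),\\
\psi(v+a_i)&\geq\psi(v)+\omega_i+\kappa &&(i\notin\sigma).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\in T$ put $e_{\tau,j}=\omega_\tau(a_j)-\omega_j$. This is zero
for $j\in\tau$ and positive otherwise. Write
$v-\eta=\sum_{j\in\sigma}x_ja_j$. By \eqref{eq:dec} and the finiteness of
$B$, the $x_j$ are bounded below by a positive constant independent of
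$v$. We have
$\omega_\tau(v-\eta)=\omega_\sigma(v-\eta)+\sum_{j\in\sigma}x_je_{\tau,j}$.
Hence $\psi(v)=\omega_\sigma(v-\eta)$ and
\begin{equation}
\psi(v+a_i)-\psi(v)-\omega_i=
\min_{\tau\in T}\Bigl(e_{\tau,i}+\sum_{j\in\sigma}x_je_{\tau,j}\Bigr).
\end{equation}
If $i\in\sigma$, the minimum is $0$, attained at $\tau=\sigma$. If
$i\notin\sigma$, no $\tau$ contains $\sigma\cup\{i\}$, so the minimum is
bounded below by a positive constant.
\end{proof}

\section{Monodromy at infinity of rescaled derivatives}\label{sec:3}

In this section we prove Theorem \ref{th:main}. The facet form belonging
to $\Delta_r$ is
$\ell_r(v)=\langle u^r,(v_1,\ldots,v_{n-1})\rangle-h_rv_n$, and
\begin{equation}\label{eq:dict}
\ell_r(a_{j_0})=d_r,\qquad \ell_r(\gamma)\equiv-\delta_r \pmod{\ZZ}.
\end{equation}

We choose the $\QQ$-linearly independent numbers $\omega_j$ by first
fixing those with $j\neq j_0$, and then taking $\omega_{j_0}$ so large
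that
\begin{itemize}
\item[(a)] every $\sigma\in T$ contains $j_0$;
\item[(b)] the unique monomial $z^\mu$ of $E$ with the largest weight
$\langle\omega,\mu\rangle$ has the largest degree in $s$.
\end{itemize}
Condition (a) can be met because $\omega_\sigma(a_{j_0})$ does not involve
$\omega_{j_0}$ when $j_0\notin\sigma$. For $R>1$ let $Z_R$ be the circle
\begin{equation}
z_j=R^{\omega_j}\zeta_j,\qquad \zeta_j=1\ \ (j\neq j_0),\qquad
\zeta_{j_0}=\exp(\I\,\theta)\ \ (0\leq\theta\leq2\pi).
\end{equation}
At the points of its line with $|s|\geq R^{\omega_{j_0}}$, every other
monomial $z^\nu$ of $E$ satisfies
$|z^{\nu-\mu}|\leq R^{\langle\omega,\nu-\mu\rangle}$ by (b), and this
bound tends to $0$ as $R\to\infty$. So for $R\gg0$ neither $E$ nor $E_0$
vanishes there, and $Z_R$ is a large circle.

For the germ $f$ of a solution at a point $z\in Z_R$ we define the
rescaled derivatives
\begin{equation}
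g_v=R^{\psi(v)}f_v(z)\quad(v\in V),\qquad g=(g_b)_{b\in B}\in\CC^B.
\end{equation}
We give $\CC^B$ the maximum norm. For $b\in B_\sigma$ put
$\rho_b=\ell_{\sigma,j_0}(\gamma-b)$, which makes sense by (a). The
constants $C,C_0,C_1,\ldots$ below are independent of $R$, $z$ and $f$.

\begin{proposition}\label{prp:key}
For $R\gg0$ the map $f\mapsto g$ is injective, and
\begin{equation}\label{eq:key}
|\zeta_{j_0}g_{b+a_{j_0}}-\rho_bg_b|\leq CR^{-\kappa}\|g\|
\qquad(b\in B).
\end{equation}
\end{proposition}

\begin{proof}
Let $v\in V_\sigma$ and $j\in\sigma$. By Lemma \ref{lem:gap}, the number
$R^{\psi(v)}z_if_{v+a_i}(z)$ equals $\zeta_ig_{v+a_i}$ if $i\in\sigma$,
and has absolute value at most $R^{-\kappa}|g_{v+a_i}|$ if
$i\notin\sigma$. So \eqref{eq:rec} for $\ell=\ell_{\sigma,j}$, multiplied
by $R^{\psi(v)}$, gives
\begin{equation}\label{eq:step}
|\zeta_jg_{v+a_j}-\ell_{\sigma,j}(\gamma-v)g_v|
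\leq C_0R^{-\kappa}\max_i|g_{v+a_i}|,
\end{equation}
where $C_0=\max_{\sigma,j}\sum_i|\ell_{\sigma,j}(a_i)|$. Choose $C_1$ such
that $|\ell_{\sigma,j}(\gamma-v)|\leq C_1(v_n+1)$ for all $\sigma$, $j$
and $v\in K$.

Let $M_p$ be the maximum of $|g_v|$ over the finitely many $v\in V$ with
$v_n\leq p$, or $0$ if there are none; thus $M_{-1}=0$. By \eqref{eq:dec},
every point of $V\setminus B$ has the form $v+a_j$ with $v\in V_\sigma$
and $j\in\sigma$ for some $\sigma\in T$. Since each $a_i$ has last
coordinate $1$, \eqref{eq:step} yields
\begin{equation}
M_p\leq\|g\|+C_1pM_{p-1}+C_0R^{-\kappa}M_p\qquad(p\geq0).
\end{equation}
Once $C_0R^{-\kappa}\leq1/2$, the last term can be absorbed in the left
hand side, and induction on $p$ gives
\begin{equation}\label{eq:bound}
M_p\leq(2+2C_1)^{p+1}\,p!\,\|g\|.
\end{equation}
If $g=0$, it follows that $f_v(z)=0$ for all $v\in V$, and so $f=0$ by
Lemma \ref{lem:deep}. Finally, \eqref{eq:key} is \eqref{eq:step} for $v=b$
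and $j=j_0$, combined with \eqref{eq:bound} for $p=1+\max_{b\in B}b_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $R\gg0$. Continue a solution $f$ analytically along $Z_R$, and let
$g(\theta)\in\CC^B$ be its vector of rescaled derivatives. The map
$f\mapsto g(0)$ is injective, hence bijective because the rank is
$\Vol(Q)=\#B$. In these coordinates the monodromy is the matrix $\Phi_R$
defined by $g(2\pi)=\Phi_R\,g(0)$.

By (a) and Lemma \ref{lem:gap} we have
\begin{equation}
\frac{dg_b}{d\theta}=\I\,R^{\psi(b)}z_{j_0}f_{b+a_{j_0}}
=\I\,\zeta_{j_0}g_{b+a_{j_0}}.
\end{equation}
With $\Lambda={\rm diag}(\rho_b)_{b\in B}$, the estimate \eqref{eq:key}
thus reads
\begin{equation}
\Bigl\|\frac{dg}{d\theta}-\I\,\Lambda g\Bigr\|\leq CR^{-\kappa}\|g\|.
\end{equation}
Gronwall's inequality gives $\|g(\theta)\|\leq C_2\|g(0)\|$ on $[0,2\pi]$.
Integrating the derivative of $\exp(-\I\,\theta\Lambda)g(\theta)$, we then
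obtain
\begin{equation}
\|g(2\pi)-\exp(2\pi\I\,\Lambda)g(0)\|\leq C_3R^{-\kappa}\|g(0)\|.
\end{equation}
Hence $\Phi_R\to\exp(2\pi\I\,\Lambda)$ as $R\to\infty$. Every $\Phi_R$ has
characteristic polynomial $\lambda_{j_0}^{\infty}(t)$, so
\begin{equation}\label{eq:prod}
\lambda_{j_0}^{\infty}(t)=\prod_{\sigma\in T}\prod_{b\in B_\sigma}
\left\{t-\exp(2\pi\I\,\rho_b)\right\}.
\end{equation}

It remains to collect the factors. For $\sigma\in T$ the face
$\sigma'=\sigma\setminus\{j_0\}$ lies in the boundary of $Q$, since a
second simplex of $T$ with this face would violate (a). The facet of $Q$
containing $\sigma'$ cannot contain $a(j_0)$, so it is some $\Delta_r$.
Conversely, every $(n-2)$-dimensional simplex of the triangulation which
lies in $\Delta_r$ is a face of exactly one $\sigma\in T$, and it equals
$\sigma'$ because it misses $a(j_0)$. Therefore
\begin{equation}\label{eq:vol}
\sum_{\sigma\in T:\ \sigma'\subset\Delta_r}\Vol(\sigma')=\Vol(\Delta_r).
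\end{equation}
Let $\sigma'\subset\Delta_r$. Then $\ell_{\sigma,j_0}=\ell_r/d_r$, so
$\rho_b=(\ell_r(\gamma)-\ell_r(b))/d_r$ for $b\in B_\sigma$. The form
$\ell_r$ induces a surjective homomorphism
$\ZZ^n/\ZZ\sigma\to\ZZ/d_r\ZZ$, whose fibers have
$\Vol(\sigma)/d_r=\Vol(\sigma')$ elements. Thus each $d_r$-th root of
$\exp(2\pi\I\,\ell_r(\gamma))$ occurs $\Vol(\sigma')$ times among the
numbers $\exp(2\pi\I\,\rho_b)$, $b\in B_\sigma$. By \eqref{eq:dict}, the
factor of $\sigma$ in \eqref{eq:prod} is
\begin{equation}
\left\{t^{d_r}-\exp(-2\pi\I\,\delta_r)\right\}^{\Vol(\sigma')}.
\end{equation}
The theorem now follows from \eqref{eq:vol}.
\end{proof}

\begin{remark}\label{rem:rank}
The value of the rank in Theorem \ref{th:rank} was used only for the
surjectivity of $f\mapsto g$. For a reader who prefers not to quote it, we
deduce this surjectivity from \eqref{eq:bound}, along the lines of
\cite{Bo} and \cite{B-H}.

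Fix $R\gg0$ and $z\in Z_R$. Let $N$ be the span of the Laurent monomials
$x^v$ ($v\in V$), and $N_p$ the span of those with $v_n\leq p$. The
operators
\begin{equation}
D_\ell\,x^v=\sum_j\ell(a_j)z_jx^{v+a_j}-\ell(\gamma-v)x^v
\end{equation}
commute with each other. Let $D_1,\ldots,D_n$ be those given by the
coordinate forms. A linear functional $y$ on $N$ satisfies
$y\circ D_i=0$ for all $i$ exactly when the numbers $y(x^v)$ obey
\eqref{eq:rec}. The derivation of \eqref{eq:bound} uses only
\eqref{eq:rec} for $v\in V$ with $v_n<p$, and only the $b\in B$ with
$b_n\leq p$. So a functional on $N_p$ which kills these $x^b$ and
$\sum_iD_iN_{p-1}$ is zero. By induction, the elements $D^ex^b$ with
$e\in\NN^n$, $b\in B$ and $|e|+b_n\leq p$ span $N_p$. By \eqref{eq:dec}
their number is $\dim N_p$. Hence the $D^ex^b$ form a basis of $N$, and
there is $y$ with $y\circ D_i=0$ for all $i$ and with arbitrarily
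prescribed values $y(x^b)$, $b\in B$.

The set $V$ is defined in $\ZZ^n$ by inequalities $\ell(v)\geq q_\ell$
with $q_\ell\in\NN$, one for each facet form. Lowering one positive
$q_\ell$ by $1$ enlarges $N$ to a space $N'$, and $D_\ell$ acts on $N'/N$
as the non-zero scalar $q_\ell-1-\ell(\gamma)$. So $y$ extends to $N'$
with $y\circ D_\ell=0$. Each $y\circ D_i$ then vanishes on
$N+D_\ell N'=N'$. Repeating this step, we get numbers $y(x^v)$ obeying
\eqref{eq:rec} for all $v\in S$. They satisfy
$|y(x^v)|\leq H^{v_n+1}v_n!$ for some $H>0$: on $V$ this follows from
\eqref{eq:bound}, and each step only changes $H$. Thus the Taylor series
at $z$ defined by $\partial^\mu f(z)=y(x^{\sum_j\mu_ja_j})$ converges. It
solves \eqref{eq:euler} and \eqref{eq:box}, and has the prescribed values
$f_b(z)$.
\end{remark}

\begin{example}
Let $(a(1),a(2),a(3))=(-1,0,1)$ and $j_0=2$. The two facet forms take on
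$\gamma$ the values $\rho_1=\gamma_2+\gamma_1$ and
$\rho_2=\gamma_2-\gamma_1$, and $d_1=d_2=1$. On the line $z=(1,s,1)$ put
$F=f$ and $G=\partial_3f$. From \eqref{eq:rec} and
$\partial_1\partial_3f=\partial_2^2f$ we get $sF'=\rho_1F-2G$ and
$sG'=\rho_2G-2F''$. Eliminating $F''$ gives
\begin{equation}
s\frac{d}{ds}\begin{pmatrix}F\\ G\end{pmatrix}=
\begin{pmatrix}
\rho_1 & -2\\[1ex]
\dfrac{2\rho_1(1-\rho_1)}{s^2-4} &
\rho_2+\dfrac{4(\rho_1+\rho_2-1)}{s^2-4}
\end{pmatrix}
\begin{pmatrix}F\\ G\end{pmatrix}.
\end{equation}
On the circle $|s|=R$, replace $G$ by $RG$. The matrix becomes
${\rm diag}(\rho_1,\rho_2)+O(1/R)$, and therefore
\begin{equation}
\lambda_2^{\infty}(t)=\left\{t-\exp(2\pi\I\,\rho_1)\right\}
\left\{t-\exp(2\pi\I\,\rho_2)\right\}.
\end{equation}
If $\gamma_1=0$ and $\gamma_2\notin\ZZ$, the parameter is non-resonant and
the original matrix tends to a Jordan block as $s\to\infty$. The monodromy
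is then not semisimple, so there is no basis of logarithm-free series at
$s=\infty$. The rescaling argument is the same in this case as in all
others.
\end{example}

\begin{thebibliography}{99}

\bibitem{A}
A. Adolphson, Hypergeometric functions and rings generated by monomials,
Duke Math. J. 73 (1994), 269--290.

\bibitem{A-E-T}
K. Ando, A. Esterov and K. Takeuchi, Monodromies at infinity of confluent
$A$-hypergeometric functions, Adv. Math. 272 (2015), 1--19;
arXiv:1312.6786.

\bibitem{B-S}
M. Beck and F. Sottile, Irrational proofs for three theorems of Stanley,
European J. Combin. 28 (2007), 403--409; arXiv:math/0501359.

\bibitem{Be}
F. Beukers, Irreducibility of $A$-hypergeometric systems, Indag. Math. 21
(2011), 30--39; arXiv:1007.4644.

\bibitem{Bo}
L. A. Borisov, String cohomology of a toroidal singularity, J. Algebraic
Geom. 9 (2000), 289--300; arXiv:math/9802052.

\bibitem{B-H}
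L. A. Borisov and R. P. Horja, On the better behaved version of the GKZ
hypergeometric system, Math. Ann. 357 (2013), 585--603; arXiv:1011.5720.

\bibitem{F}
M.-C. Fern\'andez-Fern\'andez, On the local monodromy of
$A$-hypergeometric functions and some monodromy invariant subspaces, Rev.
Mat. Iberoam. 35 (2019), 949--961; arXiv:1607.04581.

\bibitem{G-K-Z-1}
I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Hypergeometric
functions and toral manifolds, Funct. Anal. Appl. 23 (1989), 94--106.

\bibitem{G-K-Z-2}
I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Generalized Euler
integrals and $A$-hypergeometric functions, Adv. Math. 84 (1990),
255--271.

\bibitem{G-K-Z}
I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Discriminants,
resultants, and multidimensional determinants, Birkh\"auser, 1994.

\bibitem{T}
K. Takeuchi, Monodromy at infinity of $A$-hypergeometric functions and
toric compactifications, Math. Ann. 348 (2010), 815--831;
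arXiv:0812.0652.

\end{thebibliography}

\end{document}
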